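\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\begin{document}

\title{Sharp Maximal Inequalities for Martingales with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use special functions, described in terms of a sublinear L\'evy generator, to study the best constants in the Burkholder--Gundy and Davis bounds for the maximum of a martingale with jumps. For the one-sided maximum these constants are $\sqrt{2p}$, $1\le p\le2$, and $\pi/2$. For the two-sided maximum, $\sqrt{2p}$ is still the best constant if $8/5\le p\le2$, but it is too small if $1\le p\le3/2$. We also locate the two-sided $L^1$ constants in $(1.76,1.82)$ and $(2.25,2.30)$.
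\end{abstract}

\noindent{\footnotesize\textbf{Keywords: Sublinear expectation, L\'evy--Khintchine formula, Burkholder--Davis--Gundy inequality, predictable quadratic variation, best constant, pathwise inequality}}

\parskip=2mm

\section{Introduction}

Let $M$ be a martingale with $M_0=0$, and put $\overline M=\sup_tM_t$ and $M^*=\sup_t|M_t|$. By the theorems of Burkholder and Gundy \cite{BG} and Davis \cite{D70}, for $1\le p\le2$,
\begin{align}
\|\overline M\|_p&\le A_p\|\langle M\rangle^{1/2}\|_p,&
\|M^*\|_p&\le A_p^*\|\langle M\rangle^{1/2}\|_p,\label{BG}\\
\E\overline M&\le D\,\E[M]^{1/2},&
\E M^*&\le D^*\,\E[M]^{1/2}.\label{Davis}
\end{align}
Here $\langle M\rangle$ and $[M]$ are the total predictable and optional quadratic variations, and $A_p,A_p^*,D,D^*$ denote the smallest admissible constants.

Several neighbouring constants are known. If the maximum is replaced by the terminal value, the best constants are $\sqrt{2/p}$ in (\ref{BG}), by Wang \cite{W}, and $2$ in (\ref{Davis}), by Os\c{e}kowski \cite{O05}. Burkholder found the best constant in $\|M^*\|_p\le p\|[M]^{1/2}\|_p$ for $p\ge2$ \cite{B88}, and in the reverse Davis inequality \cite{B02}. For continuous martingales see \cite{D76,O12,SS}. To our knowledge, when jumps are allowed and $p<2$, none of the constants in (\ref{BG}) and (\ref{Davis}) has been determined. Wang's and Doob's inequalities give $A_p^*\le\sqrt{2p}/(p-1)$. Lenglart's inequality \cite{L}, with its optimal constant \cite{GS}, gives $A_1^*\le2\sqrt2$. The best bounds on $D^*$ that we know of are $2\le D^*\le\sqrt{10}$; see \cite{O05,G}.

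In this paper we solve the one-sided problem completely:
\[
A_p=\sqrt{2p}\quad(1\le p\le2),\qquad D=\pi/2.
\]
For the two-sided maximum we find a change of regime:
\[
A_p^*=\sqrt{2p}\quad(8/5\le p\le2),\qquad
\sqrt{2p}<A_p^*\le2\quad(1\le p\le3/2).
\]
We do not determine $A_p^*$ for $p<8/5$, nor $D^*$. We do, however, obtain both $L^1$ constants to within three per cent:
\[
1.767\ldots=\frac{5\sqrt2}{4}\le A_1^*<1.82,\qquad
2.255\ldots=\sqrt3+\frac\pi6\le D^*\le2.298.
\]

Our notion of generator follows Hu and Peng \cite{HP}; see also \cite{NN}. They describe a L\'evy process under a sublinear expectation by its small-time generator, represent the generator as a supremum over L\'evy triplets, and pass in both directions between the process and a nonlinear integro-differential equation. We consider such a generator for the supremum over all martingale increments of a given variance. Supersolutions of the resulting equation give upper bounds, and the maximizing L\'evy measures give extremal martingales. The step from a supersolution to an inequality is Burkholder's method of special functions \cite{B88,B02,O12}.

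The plan is the following. Section 2 fixes the notation, and Section 3 gives the representation of the generator. We prove the upper bounds for (\ref{BG}) in Section 4 and for (\ref{Davis}) in Section 5. Extremal martingales are constructed in Section 6. The supersolution needed for $D^*$ is built in the Appendix.

\section{Basic settings}

We refer to \cite{DM} for the general theory of martingales.

\subsection{Martingales and their brackets}

All martingales start at $0$. In continuous time they are c\`adl\`ag, and the filtration satisfies the usual conditions. In (\ref{BG}), $M$ is a real locally square integrable martingale; in (\ref{Davis}), it is a real local martingale. Our upper bounds for $A_p^*$ also hold for martingales with values in a separable real Hilbert space $\HH$. We always write $q=p/2$.

For a finite martingale $f=(f_n)_{0\le n\le N}$ with differences $d_n$, we set
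\[
\overline f_n=\max_{k\le n}f_k,\quad f_n^*=\max_{k\le n}|f_k|,\quad
S_n^2=\sum_{k\le n}|d_k|^2,\quad
\langle f\rangle_n=\sum_{k\le n}\E[|d_k|^2\mid\mathcal F_{k-1}].
\]

\subsection{Reduction to discrete time}

\begin{proposition}\label{red}
If one of the inequalities (\ref{BG}), (\ref{Davis}) holds with some constant for all finite martingales, then it holds with the same constant in continuous time.
\end{proposition}

\begin{proof}
We may assume that $M$ is square integrable and stopped at a fixed time. For (\ref{BG}) this follows by localization. For (\ref{Davis}) it follows from the density of such martingales in $H^1$ and the classical Davis inequality.

Sample $M$ along the dyadic partitions. The discrete maxima increase to the continuous ones. The sums of squared increments are bounded in $L^1$ and converge in probability to $[M]$, so their square roots converge in $L^1$. This settles (\ref{Davis}).

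The discrete predictable variations $V_n$ converge to $V=\langle M\rangle$ weakly in $L^1$ along a subsequence \cite{R}. By concavity, for $\varepsilon>0$,
\[
V_n^q\le(V+\varepsilon)^q+q(V+\varepsilon)^{q-1}(V_n-V).
\]
Hence $\limsup\E V_n^q\le\E V^q$ along this subsequence, which settles (\ref{BG}).
\end{proof}

In particular, the best constants are the same in discrete and continuous time.

\section{L\'evy--Khintchine representation of the generator}

Let $\varphi:\HH\to\R$ be a Borel function such that $|\varphi(y)-h\cdot y|\le c|y|^2$ for some $h\in\HH$ and $c>0$. Consider the sublinear expectations
\[
\hat\E_\delta[\varphi]=\sup\{\E\varphi(\xi):\ \E\xi=0,\ \E|\xi|^2=\delta\}.
\]
Following \cite{HP}, we define their generator by $G[\varphi]=\lim_{\delta\downarrow0}\delta^{-1}\hat\E_\delta[\varphi]$.

\begin{lemma}\label{LK}
The limit exists, and
\begin{align*}
G[\varphi]&=\sup\Big\{\int(\varphi(y)-h\cdot y)\,\nu(dy):\ \int|y|^2\nu(dy)=1\Big\}\\
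&=\min\{\Lambda\in\R:\ \varphi(y)\le h\cdot y+\Lambda|y|^2\text{ for all }y\}.
\end{align*}
The supremum may be restricted to the Poisson measures $\nu=|y|^{-2}\delta_y$, $y\ne0$.
\end{lemma}

\begin{proof}
Both expressions equal $\Lambda_0=\sup_{y\ne0}(\varphi(y)-h\cdot y)/|y|^2$, and clearly $\hat\E_\delta[\varphi]\le\Lambda_0\delta$. Fix $y\ne0$. Let $\xi=y$ with probability $\delta/(|y|^2+\delta)$ and $\xi=-\delta y/|y|^2$ otherwise. Then $\xi$ is admissible, and $\delta^{-1}\E\varphi(\xi)\to(\varphi(y)-h\cdot y)/|y|^2$.
\end{proof}

Let $e(x)=x$ on $\HH=\R$ in the one-sided case, and $e(x)=|x|$ in the two-sided case. We write $x$ for the value of the martingale and $z\ge e(x)\vee0$ for its running maximum. Taking the predictable variation $t$ as the clock leads to
\begin{equation}\label{eq}
\partial_tU(x,z,t)+G\big[U(x+\cdot,z\vee e(x+\cdot),t)-U(x,z,t)\big]\le0.
\end{equation}
The small jumps in Lemma \ref{LK} do not satisfy the uniformity assumptions of \cite{HP}, and $\langle M\rangle$ may itself jump. We therefore use an integrated form of (\ref{eq}), based on the second formula of the lemma.

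\begin{definition}
A Borel function $U(x,z,t)$, $t>0$, is a supersolution if there are Borel functions $H(x,z,t)\in\HH$ and $\Lambda(z,t)\ge0$ such that
\begin{description}
\item[(a)] $U(x+y,z\vee e(x+y),t)\le U(x,z,t)+H(x,z,t)\cdot y+\Lambda(z,t)|y|^2$ for all $y$;
\item[(b)] $U(x,z,t')+\Lambda(z,t')(t'-t)\le U(x,z,t)$ for $t\le t'$;
\item[(c)] on each set $\{t\ge\varepsilon\}$, $\Lambda$ is bounded and $|U|+|H|^2\le c_\varepsilon(1+|x|^2+z^2+t)$.
\end{description}
\end{definition}

\begin{theorem}\label{comp}
Let $U$ be a supersolution with $U\ge z^p-Kt^q$ and $U(0,0,\varepsilon)\to0$ as $\varepsilon\downarrow0$. Then $\E(\sup_te(M_t))^p\le K\,\E\langle M\rangle^q$.
\end{theorem}

\begin{proof}
By Proposition \ref{red} it suffices to consider a finite square integrable martingale $f$. Put $z_n=\max_{k\le n}e(f_k)$ and $t_n=\varepsilon+\langle f\rangle_n$. Since $t_n$ is $\mathcal F_{n-1}$-measurable,
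\begin{align*}
\E[U(f_n,z_n,t_n)\mid\mathcal F_{n-1}]
&\le U(f_{n-1},z_{n-1},t_n)+\Lambda(z_{n-1},t_n)(t_n-t_{n-1})\\
&\le U(f_{n-1},z_{n-1},t_{n-1}).
\end{align*}
All terms are integrable by (c). Thus $\E z_N^p-K\E t_N^q\le U(0,0,\varepsilon)$, and we let $\varepsilon\downarrow0$.
\end{proof}

\section{Burkholder--Gundy inequalities}

For $p=2$ the bounds of this section are Doob's inequality, so in the proofs we fix $1\le p<2$. For $\lambda>0$, $x\in\R$, $z\ge0$ and $t>0$, define (with $0^0=1$)
\[
W(x,z,t)=pz^p-p^2z^{p-1}(z-x)+\lambda t^{q-1}\big((z-x)^2-t/q\big).
\]
The first two terms are of Az\'ema--Yor type \cite{AY}. The last is the function associated with Wang's inequality \cite{W,O12}, applied to $z-x$ in the spirit of Dubins and Schwarz \cite{DS}. We set
\[
K_0(\lambda)=\frac\lambda q+(1-q)\Big(\frac{p^3}{2\lambda}\Big)^{q/(1-q)},\qquad
\kappa=\Big(\frac{p^2(p-1)}{2\lambda}\Big)^{1/(2-p)}.
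\]
For $\lambda_*=q^2(2p)^q$ we have $K_0(\lambda_*)=(2p)^q$.

\begin{lemma}\label{Wlem}
The function $W$ has the following properties:
\begin{description}
\item[(1)] $W\ge z^p-K_0(\lambda)t^q$;
\item[(2)] $\partial_tW\le-\lambda t^{q-1}$;
\item[(3)] for $z>0$, $\partial_zW$ has the sign of $(z-x)(z-\kappa\sqrt t)$.
\end{description}
\end{lemma}

\begin{proof}
Put $\theta=2-1/q\in[0,1)$ and $L=(p^3/(2\lambda))^{q/(1-q)}$. Minimizing in $x$ gives
\[
W\ge pz^p-\frac\lambda qt^q-q\,(z^p)^\theta(Lt^q)^{1-\theta}.
\]
Young's inequality yields (1), because $q\theta=p-1$ and $q(1-\theta)=1-q$. The other claims follow from
\begin{align*}
\partial_tW&=-\lambda t^{q-1}-(1-q)\lambda t^{q-2}(z-x)^2,\\
\partial_zW&=(z-x)\big(2\lambda t^{q-1}-p^2(p-1)z^{p-2}\big).
\end{align*}
\end{proof}

\begin{theorem}\label{one}
For $1\le p\le2$ we have $\|\overline M\|_p\le\sqrt{2p}\,\|\langle M\rangle^{1/2}\|_p$.
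\end{theorem}

\begin{proof}
Take $\lambda=\lambda_*$ and $\hat z=z\vee\kappa\sqrt t$. For $x\le z$ define
\[
U(x,z,t)=W(x,\hat z,t)=\min_{z'\ge z}W(x,z',t),
\]
where the equality follows from Lemma \ref{Wlem}(3). The same property shows that, for every $x'\in\R$,
\[
U(x',z\vee x',t)=W(x',\hat z\vee x',t)\le W(x',\hat z,t).
\]
The right side is quadratic in $x'$, so (a) holds with $H=\partial_xW(x,\hat z,t)$ and $\Lambda=\lambda t^{q-1}$. Since $\Lambda$ decreases in $t$, Lemma \ref{Wlem}(2) gives (b) for each $W(x,z',\cdot)$, and hence for their minimum. Condition (c) is clear, and $U(0,0,\varepsilon)=O(\varepsilon^q)$. We conclude by Lemma \ref{Wlem}(1) and Theorem \ref{comp}.
\end{proof}

For the two-sided maximum we cannot simply replace $x$ by $|x|$, since this creates a convex corner at $0$ when $z/\sqrt t$ is small. We deform $W$ in that region. Fix $r>0$ and put
\[
\beta=\tfrac12p^2r^{p-2},\qquad\lambda=\beta\big(1+(1-q)r^2\big),\qquad
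V(\xi,t)=\beta t^{q-1}(\xi^2-t/q).
\]
For $z\ge0$ let $t_0=z^2/r^2$. For $t\ge t_0$ let
\[
\zeta=\big((z^2-2(t-t_0))^+\big)^{1/2},\qquad c=(1-q)\beta t^{q-2}.
\]
For $\xi\ge0$ we define $Q(\xi,z,t)$ and $\Lambda(z,t)$ by
\begin{align*}
Q&=W(\xi,z,t),&\Lambda&=\lambda t^{q-1}&&\text{if }t<t_0,\\
Q&=V(\xi,t)+c\zeta^2((\zeta-\xi)^+)^2,&\Lambda&=\beta t^{q-1}+c\zeta^2&&\text{if }t\ge t_0.
\end{align*}
We also set
\begin{equation}\label{K1}
K_1(r)=\frac\beta q+\max_{0\le\rho\le r^2}\Big\{\Big(r^2\frac{\rho+2}{r^2+2}\Big)^q-\frac{\beta(1-q)\rho^2}{1+(1-q)\rho}\Big\}\le pr^{p-2}+r^p.
\end{equation}

\begin{lemma}\label{Qlem}
The function $Q$ has the following properties:
\begin{description}
\item[(1)] $Q$ is convex in $\xi$, and $\partial_\xi Q$ is $2\Lambda$-Lipschitz, nonpositive at $0$ and nonnegative at $z$;
\item[(2)] $Q(\xi,\xi,t)\le Q(\xi,z,t)$ for $\xi\ge z$;
\item[(3)] $Q(\xi,z,t')+\Lambda(z,t')(t'-t)\le Q(\xi,z,t)$ for $\xi\le z$ and $t\le t'$;
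\item[(4)] $Q\ge z^p-(K_0(\lambda)\vee K_1(r))t^q$.
\end{description}
\end{lemma}

\begin{proof}
By the choice of $\beta$,
\begin{equation}\label{slope}
p^2z^{p-1}\le2\beta t^{q-1}z\quad\text{for }z\ge r\sqrt t,
\end{equation}
with equality at $z=r\sqrt t$. At that point we also have $W(z,z,t)=V(z,t)$, by the choice of $\lambda$. Consequently
\begin{align}
W(z,z,t)&\le V(z,t)&&\text{for }z\ge r\sqrt t,\label{g1}\\
W(\xi,z,t_0)&=V(\xi,t_0)+(\lambda-\beta)t_0^{q-1}(z-\xi)^2&&\text{for }z>0.\label{g2}
\end{align}

Property (1) follows from the formulas, using (\ref{slope}) and $\beta\le\lambda$ when $t<t_0$.

For $z>r\sqrt t$, (2) follows from Lemma \ref{Wlem}(3), since $\kappa\le r$. For $z\le r\sqrt t$, the right side of (2) is $V(\xi,t)$. The left side equals $V(\xi,t)$ if $\xi\le r\sqrt t$, and otherwise we use (\ref{g1}).

Let $\xi\le z$. By (\ref{g2}), $Q$ is continuous in $t$. The function $\Lambda$ is continuous and decreasing in $t$. For (3) it is thus enough to show that $\partial_tQ+\Lambda\le0$ except at finitely many $t$. For $t<t_0$ this is Lemma \ref{Wlem}(2). For $t>t_0$ we have $\partial_tV=-\beta t^{q-1}-c\xi^2$. If $\xi\ge\zeta$, then $\partial_tQ+\Lambda=c(\zeta^2-\xi^2)\le0$. If $\xi<\zeta$, then $\zeta\,\partial_t\zeta=-1$, and
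\[
\partial_tQ+\Lambda=\big(\partial_t(c\zeta^2)-c\big)(\zeta-\xi)^2\le0.
\]

For $t<t_0$, (4) is Lemma \ref{Wlem}(1). For $t\ge t_0$, put $\rho=\zeta^2/t\in[0,r^2]$. Minimizing in $\xi$ gives
\[
Q\ge V(\zeta,t)-\frac{(\beta t^{q-1}\zeta)^2}{\Lambda}
=\beta t^q\Big(\frac{(1-q)\rho^2}{1+(1-q)\rho}-\frac1q\Big).
\]
The definition of $\zeta$ gives $z^2/t\le r^2(\rho+2)/(r^2+2)$, and (4) follows.
\end{proof}

\begin{proposition}\label{two}
For each $r>0$ and each $\HH$-valued locally square integrable martingale, $\E(M^*)^p\le(K_0(\lambda)\vee K_1(r))\,\E\langle M\rangle^q$.
\end{proposition}

\begin{proof}
For all $x\in\HH$ let $U(x,z,t)=g(|x|)$, where $g(\xi)=\min_{\xi'\ge\xi}Q(\xi',z,t)$. By Lemma \ref{Qlem}(1), $g'=(\partial_\xi Q)^+$ is $2\Lambda$-Lipschitz and vanishes at $0$. Hence $\Lambda\xi^2-g(\xi)$ is convex and nondecreasing, and $\Lambda|x|^2-U$ is convex on $\HH$. With $H=\nabla_xU$, this gives
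\[
U(x+y,z,t)\le U(x,z,t)+H\cdot y+\Lambda|y|^2.
\]
For $|x|\ge z$ we have $U(x,z,t)=Q(|x|,z,t)$, so Lemma \ref{Qlem}(2) now yields (a). For $|x|\le z$ the minimum may be taken over $[|x|,z]$, so Lemma \ref{Qlem}(3) yields (b). Condition (c) holds since $|H|\le2\Lambda|x|$ and $\Lambda\le\lambda t^{q-1}$. Finally $U(0,0,\varepsilon)=-\beta\varepsilon^q/q$, and Theorem \ref{comp} applies.
\end{proof}

We now choose $r$.

\begin{theorem}\label{twoth}
For $\HH$-valued martingales, $\|M^*\|_p\le C\|\langle M\rangle^{1/2}\|_p$ holds with
\begin{description}
\item[(i)] $C=\sqrt{2p}$ if $8/5\le p\le2$;
\item[(ii)] $C=2$ if $1\le p\le2$;
\item[(iii)] $C=1.817$ if $p=1$.
\end{description}
\end{theorem}

\begin{proof}
(i) Let $K=(2p)^q$, $v=(1-q)/q\in(0,1/4]$ and
\[
s=\frac{1-q}{1-p(1-q)}=\frac{v(1+v)}{1+v^2}.
\]
The equation $\lambda=\lambda_*$ reads
\begin{equation}\label{root}
pr^{p-2}+p(1-q)r^p=qK.
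\end{equation}
If it has a root with $r^p\le sK$, then $K_0(\lambda)=K$, and (\ref{K1}) gives
\[
K_1(r)\le qK+(1-p(1-q))r^p\le K.
\]
The left side of (\ref{root}) tends to $\infty$ as $r\downarrow0$. At $r^p=sK$ it equals $K(\frac12s^{-v}+p(1-q)s)$. This is at most $qK$ precisely when
\begin{equation}\label{num}
\frac{2(1-v)}{1+v^2}\cdot\Big(\frac{1+v}{1+v^2}\Big)^v\cdot v^v\ge1.
\end{equation}
On $(0,1/4]$ we have $v^v\ge1/\sqrt2$. For $v\le1/5$, the first two factors are at least $20/13$ and $1$. For $1/5\le v\le1/4$, they are at least $24/17$ and $1.12^{1/5}>1.02$. In both cases their product exceeds $\sqrt2$. Thus (\ref{num}) holds, and the required root exists.

(ii) By (i) we may assume $p\le8/5$. Take $r=1$. Then $K_1\le p+1\le2^p$, and the inequality $K_0(\lambda)\le2^p$ reads
\[
(1-q)\Big(\frac p{2-q}\Big)^{q/(1-q)}\le2^p-2p+\frac{p^2}2.
\]
On $[1,4/3]$, $[4/3,3/2]$ and $[3/2,8/5]$, the left side is at most $1/2$, $\frac13(6/5)^3<0.6$ and $\frac14(4/3)^4<0.8$, respectively. The right side is increasing, and its values at $1$, $4/3$ and $3/2$ are at least $1/2$, $0.7$ and $0.9$.

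(iii) Take $r=\sqrt2$. Then $K_0(\lambda)=5\sqrt2/4<1.77$. With $u^2=1+\rho/2$,
\[
K_1=\max_{1\le u\le\sqrt2}k(u),\qquad k(u)=u+\frac{3-u^2-u^{-2}}{\sqrt2}.
\]
The function $k$ is concave, $k'(6/5)>0$, $-0.05<k'(5/4)<0$ and $k(5/4)<1.814$. Hence $K_1<1.814+0.05^2<1.817$.
\end{proof}

\section{Davis inequalities}

The jumps of the pair $(M,[M])$ lie on the parabola $\{(y,y^2)\}$. The time derivative in (\ref{eq}) is therefore replaced by a shift of $t$ by $y^2$ inside the generator. By Lemma \ref{LK}, a supersolution must then lie below its tangent line along each such parabola. This leads to pathwise inequalities. Inequalities of this form were obtained by Beiglb\"ock and Siorpaes \cite{BS}, with the constant $6$ for $f^*$.

Let $\psi(\theta)=\cos\theta+\theta\sin\theta$. For $w\in\R$ and $s\ge0$ define
\[
F(w,s)=\max_{0\le\theta\le\pi/2}\{w\sin\theta-s\psi(\theta)\}.
\]
The derivative of the bracket is $(w-s\theta)\cos\theta$. Hence $F(w,s)=F(w^+,s)$, and for $w\ge0$ a maximizer is $\theta(w,s)=(w/s)\wedge(\pi/2)$, with $0/0=0$. Also $F(w,s)\ge w-\frac\pi2s$.

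\begin{lemma}\label{trig}
For $w,s\ge0$ and $y\in\R$,
\[
F\big(w+y,\sqrt{s^2+y^2}\big)\le F(w,s)+y\sin\theta(w,s).
\]
\end{lemma}

\begin{proof}
Fix $\phi\in[0,\pi/2]$. On $[0,\pi/2]$ the function
\[
\theta\longmapsto(\sin\phi-\sin\theta)^2+(\cos\theta+\theta\sin\phi)^2
\]
has derivative $2\theta\sin\phi\,(\sin\phi-\sin\theta)$. Its maximum is therefore its value $\psi(\phi)^2$ at $\theta=\phi$.

Now let $\theta=\theta(w,s)$ and $\Delta=\sin\phi-\sin\theta$. We have shown that $\Delta^2+(\psi(\theta)+\theta\Delta)^2\le\psi(\phi)^2$. By the Cauchy--Schwarz inequality,
\[
y\Delta+s(\psi(\theta)+\theta\Delta)\le\psi(\phi)\sqrt{s^2+y^2}.
\]
Moreover $w\Delta\le s\theta\Delta$, since either $w=s\theta$, or $w>s\theta$ and $\Delta\le0$. Thus
\[
(w+y)\sin\phi-\psi(\phi)\sqrt{s^2+y^2}\le(w+y)\sin\theta-s\psi(\theta).
\]
It remains to maximize over $\phi$.
\end{proof}

\begin{theorem}\label{Done}
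Let $f_0=0,f_1,\ldots,f_N$ be real numbers, and put $h_n=1-\sin\theta(\overline f_n-f_n,S_n)$. Then
\[
\overline f_N\le\frac\pi2S_N+\sum_{n<N}h_nd_{n+1}.
\]
Consequently $D\le\pi/2$.
\end{theorem}

\begin{proof}
The numbers $w_n=\overline f_n-f_n$ satisfy $w_{n+1}=(w_n-d_{n+1})^+$. By Lemma \ref{trig},
\[
\overline f_N-f_N-\frac\pi2S_N\le F(w_N,S_N)\le-\sum_{n<N}(1-h_n)d_{n+1}.
\]
This is the stated inequality. For a martingale we take expectations and use Proposition \ref{red}.
\end{proof}

For the two-sided maximum we start from Os\c{e}kowski's function \cite{O05}
\[
O(x,t)=\begin{cases}-\sqrt{2t-x^2},&|x|\le\sqrt t,\\ |x|-2\sqrt t,&|x|\ge\sqrt t.\end{cases}
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{Tlem}
There is a function $T$ on $\R\times[1,\infty)$, even, convex and $C^1$ in $x$, with $|T_x|\le1$, such that
\begin{description}
\item[(1)] $T(x,t)=O(x,t)$ for $|x|\ge1$;
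\item[(2)] $T(x+y,t+y^2)\le T(x,t)+T_x(x,t)y$ for all $y\in\R$;
\item[(3)] $T(x,t)\ge1-2.298\sqrt t$.
\end{description}
The function $O$ satisfies (2) for all $t\ge0$, with the convention $O_x(0,0)=0$.
\end{lemma}

\begin{theorem}\label{Dtwo}
There are Borel functions $h_n=h_n(f_0,\ldots,f_n)\in[-1,1]$ such that every real sequence with $f_0=0$ satisfies
\[
f_N^*\le2.298\,S_N+\sum_{n<N}h_nd_{n+1}.
\]
Consequently $D^*\le2.298$.
\end{theorem}

\begin{proof}
Let $T^a(x,t)=aT(x/a,t/a^2)$ for $0<a\le\sqrt t$, and let $T^0=O$. Define
\[
m_n=\max_{k\le n}(|f_k|-S_k)\ge0,\qquad a_n=f_n^*-m_n\in[0,S_n],
\]
and
\[
u_n=m_n+T^{a_n}\big((|f_n|-m_n)^+,S_n^2\big).
\]
Then $u_0=0$, and $u_N\ge f_N^*-2.298S_N$ by Lemma \ref{Tlem}(3) and $O\ge-\sqrt{2t}$. We claim that
\begin{equation}\label{frozen}
u_{n+1}=m_n+T^{a_n}\big((|f_{n+1}|-m_n)^+,S_{n+1}^2\big).
\end{equation}
If $|f_{n+1}|\le f_n^*$, then $|f_{n+1}|\le m_n+S_n$, so $m$ and $a$ do not change. Otherwise, by Lemma \ref{Tlem}(1), we may replace $T^a$ by $O$ on both sides. Then either $m_{n+1}=m_n$, or both sides equal $|f_{n+1}|-2S_{n+1}$. This proves (\ref{frozen}).

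Let $c_n$ be the point of $[-m_n,m_n]$ nearest to $f_n$, and put $h_n=T_x^{a_n}(f_n-c_n,S_n^2)$. Since $T^{a_n}$ is nondecreasing in $|x|$, (\ref{frozen}) and Lemma \ref{Tlem}(2) give
\[
u_{n+1}\le m_n+T^{a_n}(f_{n+1}-c_n,S_{n+1}^2)\le u_n+h_nd_{n+1}.
\]
Summation gives the inequality, and Proposition \ref{red} gives the bound on $D^*$.
\end{proof}

\section{Existence of extremal martingales}

We now pass from the generator to processes. In the supersolutions above, condition (a) holds with equality for the jump from the running maximum to the vertex of the parabola $W$. This suggests the following choice among the Poisson measures of Lemma \ref{LK}.

\begin{example}\label{ex}
Let $0<a<q^{-1/2}$, and let $P(\tau>t)=t^{-1/a^2}$ for $t\ge1$. Put $X_t=0$ for $t<1$ and
\[
X_t=\frac2a\big(\sqrt{t\wedge\tau}-1\big)-a\sqrt\tau\,1_{\{\tau\le t\}}\qquad\text{for }t\ge1.
\]
This is the compensated process with L\'evy measure $(a^2t)^{-1}\delta_{-a\sqrt t}$, stopped at its first jump. Hence it is a martingale, with
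\[
\overline X=\frac2a(\sqrt\tau-1),\qquad\langle X\rangle=\tau-1,\qquad\E\tau^q=\frac1{1-qa^2}.
\]
\end{example}

\begin{theorem}
We have $A_p=\sqrt{2p}$ for $1\le p\le2$, and $A_p^*=\sqrt{2p}$ for $8/5\le p\le2$. For $1\le p\le3/2$ we have $\sqrt{2p}<A_p^*\le2$. Moreover $5\sqrt2/4\le A_1^*\le1.817$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{one} and \ref{twoth}. Example \ref{ex} gives
\[
A_p^*\ge A_p\ge\frac2a\Big(1-\frac1{\|\sqrt\tau\|_p}\Big).
\]
The right side tends to $\sqrt{2p}$ as $a\uparrow q^{-1/2}$.

For the remaining bounds we let the martingale wait at $0$ first. Take $0<c<q^{-1/2}$. Let $\sigma$ satisfy $P(\sigma>t)=t^{-1/c^2}$ for $t\ge1$, and let $\epsilon$ be a symmetric sign, with $\sigma,\epsilon,X$ independent. Put
\[
M_t=\epsilon\sqrt\sigma\,(c+X_{t/\sigma})1_{\{t\ge\sigma\}}.
\]
In its own filtration $M$ is a martingale. Its first jump has size $\pm c\sqrt t$ and rate $1/(c^2t)$, so $\langle M\rangle=\sigma\tau-1$. Also $M^*\ge\sqrt\sigma(c+\overline X)$. Cancelling $\E\sigma^q<\infty$ and letting $c\uparrow q^{-1/2}$, we get
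\begin{equation}\label{low}
(A_p^*)^p\ge\frac{\E\big(q^{-1/2}+\frac2a(\sqrt\tau-1)\big)^p}{\E\tau^q}.
\end{equation}
For $p=1$ the right side is $a+\sqrt2(1-a^2/2)$, which equals $5\sqrt2/4$ at $a=1/\sqrt2$.

In general, put $k=2/a^2>p$ and $b=1-(pk)^{-1/2}$. The variable $\tau^{-1/2}$ has density $ku^{k-1}$ on $(0,1)$. Hence the right side of (\ref{low}) equals
\[
(2k)^q\Big(1-(k-p)\int_0^1\frac{1-(1-bu)^p}{u}\,u^{k-p}du\Big).
\]
As $k\downarrow p$, this is $(2p)^q\big(1+(k-p)(\frac12-J)+o(k-p)\big)$, where
\[
J=\int_0^1\frac{1-(1-(1-1/p)u)^p}{u}\,du.
\]
We have $J=0$ for $p=1$. For $p>1$, Bernoulli's inequality gives $J<p-1$. Thus $J<1/2$ for $p\le3/2$, and then $A_p^*>\sqrt{2p}$.
\end{proof}

For $s=1$ and $0<w<\pi/2$, equality holds in Lemma \ref{trig} at $y=-\tan w$. The corresponding martingale drifts down from its maximum and, at distance $w$, has L\'evy measure $\cot w\,\delta_{\tan w}$. We use it in the next lemma.

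Let $\mathcal M$ be the class of martingales which are bounded, have bounded quadratic variation and are constant after some fixed time. For $C\ge D$ define
\[
k(C)=\inf_{M\in\mathcal M}\E\big(C\sqrt{1+[M]}-\overline M\big)\in[0,C].
\]

\begin{lemma}\label{renew}
For $C\ge D$ and $0<\theta<\pi/2$, we have $C\ge\theta+k(C)\cos\theta$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\theta$. Let $N$ stay at $0$ until time $\varepsilon$ and then jump to $\pm\varepsilon$ with equal probabilities. In the first case it stops. In the second case $N_s=-s$ until time $\tau\wedge\theta$, where
\[
P(\tau>s)=\frac{\sin\varepsilon}{\sin s},\qquad\varepsilon\le s\le\theta.
\]
If $\tau\le\theta$, then $N$ jumps by $\tan\tau$ at time $\tau$. It is constant after $\tau\wedge\theta$. The hazard rate of $\tau$ is $\cot s$, so $N\in\mathcal M$.

Let $B=\{N_\theta=-\theta\}$ and $Y=\sqrt{1+[N]}$. Then $P(B)=\sin\varepsilon/(2\sin\theta)$ and $\E[N_\theta;B^c]=\theta P(B)$. Moreover,
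\[
\E[Y;B^c]=\frac12+\frac12\int_\varepsilon^\theta\frac{\sin\varepsilon}{\sin^2s}\,ds+O(\varepsilon^2)
=1-P(B)\cos\theta+O(\varepsilon^2).
\]
On $B^c$, continue $N$ after time $\theta$ with the increments of $YM'$, where $M'\in\mathcal M$ is independent of $N$. The resulting martingale $M$ belongs to $\mathcal M$. On $B^c$ it satisfies $\overline M\ge N_\theta+Y\overline{M'}$ and $1+[M]=Y^2(1+[M'])$. Taking the infimum over $M'$, we obtain
\[
k(C)\le\big(C\sqrt{1+\varepsilon^2}-\theta\big)P(B)+k(C)\,\E[Y;B^c].
\]
We subtract $k(C)$, divide by $P(B)$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}
We have $D=\pi/2$ and $\sqrt3+\pi/6\le D^*\le2.298$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{Done} and \ref{Dtwo}. Lemma \ref{renew}, with $C=D$ and $\theta\uparrow\pi/2$, gives $D\ge\pi/2$.

Next, run a compensated standard Poisson process until its first jump or until time $\eta$. If the jump occurs, continue with an independent $M'\in\mathcal M$; otherwise stop. The two-sided inequality for this martingale gives
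\[
\eta e^{-\eta}+(1-e^{-\eta})(1-\eta+\E\overline{M'})\le D^*(1-e^{-\eta})\,\E\sqrt{1+[M']}.
\]
Dividing by $\eta$ and letting $\eta\downarrow0$, we find $k(D^*)\ge2$. We now apply Lemma \ref{renew} with $C=D^*$ and $\theta=\pi/6$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{Tlem}. We first record Os\c{e}kowski's inequality \cite{O05} in the form that we need.

\begin{lemma}\label{Olem}
Let $|x|\le\sqrt t$, $|h|\le1$ and $u\ge-hx-\sqrt{2(t-x^2)(1-h^2)}$. Then $O(x+y,t+y^2)\le u+hy$ for all $y$. Moreover, $O$ satisfies Lemma \ref{Tlem}(2) for all $x\in\R$ and $t\ge0$.
\end{lemma}

\begin{proof}
By convexity, $O(x,t)\le-\sqrt{2t-x^2}$ wherever the root is defined. Therefore
\[
O(x+y,t+y^2)\le-\sqrt{2(t-x^2)+(y-x)^2}\le h(y-x)-\sqrt{2(t-x^2)(1-h^2)},
\]
by the Cauchy--Schwarz inequality. This proves the first claim. For $|x|\le\sqrt t$, its hypothesis holds with equality for $u=O$ and $h=O_x$. For $x>\sqrt t$, apply the first claim at $\sqrt t$ with $h=1$, and use that $O$ is $1$-Lipschitz in $x$. The case $x<-\sqrt t$ is symmetric.
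\end{proof}

For $t\ge2$ we put $T=O$. For $1\le t<2$ we write $t=1+v^4$, with $0\le v<1$, and set
\[
\zeta=1-v^2,\qquad
\alpha=\arcsin\frac\zeta{\sqrt t}-\frac1{\sqrt2}\arcsin\frac\zeta{1+v^2},\qquad
\mu=\sqrt t\sin\alpha.
\]
Since $\sqrt t\le1+v^2$, we have $0<\mu<\zeta$. For $\mu\le x\le\zeta$ let
\[
b=\sqrt{2(t-x^2)},\qquad\phi=\sqrt2\Big(\arcsin\frac x{\sqrt t}-\alpha\Big).
\]
We define $T$ to be even in $x$, with
\[
T(x,t)=\begin{cases}
-\sqrt{2(t-\mu^2)},&0\le x\le\mu,\\
-x\sin\phi-b\cos\phi,&\mu\le x\le\zeta,\\
O(x,t),&x\ge\zeta.
\end{cases}
\]
Since $\phi_x=2/b$ and $b_x=-2x/b$, we have $T_x=\sin\phi$ on the middle piece. At $x=\mu$ we have $\phi=0$. At $x=\zeta$ we have $b=2v$, $\sin\phi=\zeta/(1+v^2)=O_x$ and $T=-(1+v^2)=O$. Thus $T$ and $T_x$ are continuous on $\R\times[1,\infty)$, $T$ is convex in $x$, $|T_x|\le1$, and Lemma \ref{Tlem}(1) holds.

On the middle piece we put $j=x-b\tan\phi$. We also use the function
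\[
\ell(x,t)=(1-x)^2-(t-1),
\]
which satisfies $\ell(x+y,t+y^2)=\ell(x,t)-2(1-x)y$.

\begin{lemma}\label{est}
Let $1<t<2$. For $\mu\le x\le\zeta$,
\begin{equation}\label{e1}
2(1-x)j\ge\ell\ge0,\qquad T_{xt}\ge0,\qquad T_{xx}+2T_t=-2jT_{xt}.
\end{equation}
For $|x|\le\mu$ we have $T_t\le0$. For $|x|\le\zeta$,
\begin{equation}\label{e2}
T(x,t)\le x-2+\frac{\ell(x,t)}{1+\sqrt{t-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $j$ as a function of $w=1-x\ge v^2$. It vanishes at $w=v^2$ and satisfies
\[
\partial_wj=1-\gamma j,\qquad\gamma=\frac{2\tan\phi}b=\frac{x-j}{t-x^2}.
\]
Hence $j\ge0$, and then $\gamma\le x/(1-x^2)\le1/w$. It follows that $\partial_w(wj)\ge w$, so $2wj\ge w^2-v^4=\ell$.

Differentiation gives
\[
T_{xx}=\frac{2\cos\phi}b,\qquad T_t=-\frac{\cos\phi}b-jT_{xt},\qquad
\partial_x\log T_{xx}=\frac j{t-x^2}\ge0.
\]
This proves the identity in (\ref{e1}). It also shows that $T_{xx}$ is at most its value $2/(1+v^2)$ at $\zeta$.

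Differentiating $T_x(1-v^2,1+v^4)=(1-v^2)/(1+v^2)$ in $v$, with derivatives taken from the middle piece, we find $T_{xt}=(1+v^2)^{-2}>0$ at $x=\zeta$. Now $T_{xt}=\phi_t\cos\phi$, and
\[
\phi_t=-\frac{x}{t\sqrt{2(t-x^2)}}-\sqrt2\,\frac{d\alpha}{dt}
\]
is decreasing in $x$. Thus $T_{xt}\ge0$ on the whole middle piece. On $[-\mu,\mu]$, $T_t$ equals its value at $\mu$, because $T_x(\mu,t)=0$. That value is nonpositive.

Finally, $T_{xx}\le2/(1+v^2)$ a.e.\ on $[-\zeta,\zeta]$. Taylor's formula at $\zeta$ gives
\[
T\le-(1+v^2)-\frac{\zeta(\zeta-x)}{1+v^2}+\frac{(\zeta-x)^2}{1+v^2}=x-2+\frac\ell{1+v^2},
\]
which is (\ref{e2}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Tlem}(2)]
By symmetry and continuity we may assume $y<0$ and $t>1$. Put $x'=x+y$ and $t'=t+y^2$.

Suppose first that $T(x',t')=O(x',t')$. The hypothesis of Lemma \ref{Olem}, with $u=T(x,t)$ and $h=T_x(x,t)$, holds on the flat piece, and holds with equality on the middle piece. Elsewhere $T=O$. So Lemma \ref{Olem} gives the result.

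We may therefore assume that $t'<2$ and $|x'|<\zeta(t')$. For $x'\le\xi\le x$ put
\[
\eta=x'-\xi\le0,\qquad s=t'-\eta^2\in(1,2),\qquad\Phi(\xi)=T(\xi,s)+T_x(\xi,s)\eta.
\]
We must show that $\Phi(x)\ge\Phi(x')=T(x',t')$.

We first prove that $\Phi(\xi)\ge T(x',t')$ whenever $\xi\ge\zeta(s)$. Since $1-x'>\sqrt{t'-1}\ge|\eta|$, we have $\xi<1$. Thus $w=1-\xi$ lies in $(0,\sqrt{s-1}\,]$, and $\ell_0=\ell(\xi,s)\le0$. The number $R=\sqrt{2s-\xi^2}=\sqrt{(1+w)^2-2\ell_0}$ satisfies
\[
1+w\le R\le1+w-\frac{\ell_0}{1+w}.
\]
Therefore
\[
\Phi(\xi)=-R+\frac{\xi\eta}R\ge-(1+w)+\frac{\ell_0+\xi\eta}{1+w}=x'-2+\frac{\ell(x',t')}{1+w}.
\]
As $\ell(x',t')>0$ and $w\le\sqrt{t'-1}$, the claim follows from (\ref{e2}).

At all other points we have $|\xi|<\zeta(s)$, because $\xi\ge x'>-\zeta(t')\ge-\zeta(s)$. The function $\Phi$ is Lipschitz, and almost everywhere
\[
\Phi'(\xi)=\eta E,\qquad E=T_{xx}+2T_t+2\eta T_{xt}.
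\]
We check that $E\le0$ at these points, using Lemma \ref{est}.
\begin{itemize}
\item If $|\xi|\le\mu(s)$, then $E=2T_t\le0$.
\item If $\mu(s)<\xi<\zeta(s)$, then $E=2(\eta-j)T_{xt}\le0$.
\item If $-\zeta(s)<\xi<-\mu(s)$, then $E=2(|\eta|-j)T_{xt}$, evaluated at $(|\xi|,s)$. Here $|x'|=|\xi|+|\eta|$, so
\[
0<\ell(|x'|,t')=\ell(|\xi|,s)-2(1-|\xi|)|\eta|.
\]
By (\ref{e1}) this gives $|\eta|<j$, and again $E\le0$.
\end{itemize}
Thus $\Phi$ is nondecreasing on each interval where $\xi<\zeta(s)$. The left endpoint of such an interval is $x'$ or a point where $\Phi\ge T(x',t')$. Hence $\Phi(x)\ge T(x',t')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Tlem}(3)]
For $t\ge2$ we have $(1-T)/\sqrt t\le1/\sqrt2+\sqrt2<2.2$. For $t<2$, the minimum of $T$ in $x$ is $-\sqrt{2t}\cos\alpha$. We therefore have to bound
\[
g(v)=(1+v^4)^{-1/2}+\sqrt2\cos\alpha.
\]
From the definition of $\alpha$,
\[
\frac{d\alpha}{dv}=-\frac{\sqrt2(1+v^2)}{1+v^4}+\frac{\sqrt2}{1+v^2}
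=-\frac{2\sqrt2\,v^2}{(1+v^2)(1+v^4)}.
\]
Hence
\[
g'(v)=\frac{2v^2}{(1+v^2)(1+v^4)}\Big(2\sin\alpha-\frac{v(1+v^2)}{\sqrt{1+v^4}}\Big).
\]
The bracket is decreasing on $[0,1)$. At $v=1/2$,
\[
\alpha=\arctan\frac3{2\sqrt2}-\frac1{\sqrt2}\arctan\frac34\in(0.3597,0.3599).
\]
At this point $g<2.2939$, $2\sin\alpha<0.705$, and the bracket lies in $(0,0.1)$. At $v=0.58$ the bracket is negative, since its second term exceeds $0.73$. So $g$ attains its maximum in $[0.5,0.58]$. On this interval the first factor of $g'$ is less than $1/2$. We conclude that
\[
g<2.2939+0.08\cdot0.05<2.298.
\]
\end{proof}

\end{document}
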